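\documentclass[page-classic]{epl2}
\usepackage{amsmath,amssymb}

\title{Relativistic Equilibrium Distribution from Lorentz Invariant Collision Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Relativistic Equilibrium from Collision Dynamics}
\institute{}
\pacs{02.50.Cw}{Probability theory}
\pacs{05.20.-y}{Classical statistical mechanics}
\pacs{03.30.+p}{Special relativity}

\abstract{
The J\"uttner distribution maximizes the entropy of a relativistic gas when the reference measure is Lorentz invariant. We show that the maximum entropy principle, the reference measure and the independence of the particles can all be derived from Lorentz invariant collisions. The system is a gas of two species with contact interactions, either in $1+1$ dimensions, where it is exactly Poincar\'e invariant, or plane symmetric in higher dimensions. Every homogeneous stationary state with finite relative entropy density is a mixture of J\"uttner states, and a large finite gas relaxes in time average to the J\"uttner distribution of maximum entropy. This is proved for every semi-transparent collision law and for a generic deterministic law that reads the proper time of the particles. No molecular chaos or low density limit is assumed.
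}

\begin{document}
\maketitle

\section{Introduction}

J\"uttner's generalization of the Maxwell distribution dates from 1911 and was accepted for several decades \cite{juttner,synge} before alternatives were put forward \cite{horwitz,lehmann}. Dunkel, Talkner and H\"anggi \cite{dunkel} traced the disagreement to the reference measure $\rho$ in the relative entropy
\begin{equation}
S=-\int f\ln(f/\rho)\,d\mathbf x\,d\mathbf p .\label{S}
\end{equation}
A constant $\rho$ gives the J\"uttner distribution $e^{-\beta E}$, and $\rho\propto1/E$ gives the modified distribution $e^{-\beta E}/E$. Nakamura \cite{nakamura} showed that Lorentz symmetry selects the constant measure when positions and momenta are transformed together, so that the maximum entropy state is J\"uttner's. As in that paper, bold letters denote spatial vectors and a bar denotes a four vector. We put $c=1$, use the signature $(+,-,\dots,-)$ and write $\langle\cdot\rangle$ for a mean value.

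That conclusion rests on three postulates: a one-particle distribution describes the gas, equilibrium maximizes (\ref{S}), and $\rho$ is fixed by symmetry. Derivations from the Boltzmann equation \cite{ck} assume molecular chaos instead. Simulations of a one-dimensional gas with two masses support the J\"uttner distribution \cite{cubero07,cubero09}. However, Ref.~\cite{cubero07} points out the lack of a rigorous microscopic derivation, and Ref.~\cite{ghodrat} notes that the link between coordinate time and the constant measure has not been proved.

\bigskip

The present paper removes the three postulates for a two-species gas whose particles either pass or rebound when they meet. Three results are obtained, and each is stated precisely at the end of its derivation. (I) If both outcomes have positive probability, the stationary states of finite relative entropy density, with arbitrary correlations allowed, are mixtures of J\"uttner states. (II) A large finite gas relaxes in time average to the maximizer of (\ref{S}) with constant $\rho$. (III) Both statements hold without any randomness in the motion, for a generic deterministic law that decides the outcome from the collision energy and the proper-time clocks of the two particles.

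\section{Relativistic Gas with Contact Collisions}

Consider two species $a=1,2$ with positive masses $m_1\ne m_2$. A particle has a position $x\in\mathbb R$, a momentum $\mathbf p\in\mathbb R^d$ and a clock reading $\varphi\in\mathbb R/\mathbb Z$. We write $z=(a,\mathbf p,\varphi)$, and $dz$ includes the sum over $a$. The free motion is
\begin{equation}
\dot x=v=p^1/E,\qquad \dot\varphi=w=m_a/E,\qquad E=\sqrt{m_a^2+\mathbf p^2}.
\end{equation}
For $d=1$ these are ordinary point particles. For $d=3$ the gas is plane symmetric: the momenta are three dimensional, but only the coordinate $x$ is retained.

Particles of the same species cross freely. An \emph{encounter} occurs when particles of species 1 and 2, with momenta $\bar p$ and $\bar q$, reach the same $x$. They either pass or undergo the reflection $R$,
\begin{equation}
\bar p'=\bar q+\frac{m_1^2-m_2^2}{s}\bar P,\qquad
\bar q'=\bar p-\frac{m_1^2-m_2^2}{s}\bar P,\label{R}
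\end{equation}
where $\bar P=\bar p+\bar q$ and $s=\bar P^2$. This involution reverses the momenta in their centre-of-mass frame. No other elastic map is Lorentz covariant, since in that frame $\mathbf p'$ must be fixed by all rotations and spatial reflections that fix $\mathbf p$.

A \emph{collision law} is a measurable function $r(s,\chi)\in[0,1]$ giving the probability of reflection, where $\chi$ is the sum of the two clock readings. We call it \emph{random} if $0<r<1$ almost everywhere, and \emph{deterministic} if $r\in\{0,1\}$. A random law need not depend on the clocks, and constant $r$ gives the semi-penetrable particles of Ref.~\cite{elevator}. Since $s$ and $\chi$ are scalars, the dynamics for $d=1$ is Poincar\'e invariant. As a tool we shall also use laws $r(t,x,s,\chi)$ that depend on the place and time of the encounter. The rest of this section applies to them as well.

\bigskip

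At fixed $\bar P$, the measure $d\mathbf p\,d\mathbf q/(E_pE_q)$ is isotropic in the centre-of-mass frame, so $R$ preserves it. From (\ref{R}) we also have $\bar p'\wedge\bar q'=-\bar p\wedge\bar q$, and one component of this tensor is $E_pE_q(v_p-v_q)$. Hence $R$ turns an approaching pair into a receding one and preserves $|v_p-v_q|\,d\mathbf p\,d\mathbf q$. In terms of the time and place of the encounter, $dx_1dx_2=|v_p-v_q|\,dt\,dx$. A reflection therefore preserves the phase space volume.

Take first $N$ particles on a ring of length $L$, and let $\pi$ be the probability measure proportional to $\prod_ie^{-E_i}dx_idz_i$. A \emph{history} on $[0,T]$ consists of an initial point and a finite string of outcomes, with $\sigma_e=1$ if the encounter $e$ is a reflection and $\sigma_e=0$ otherwise. For a fixed sequence of pairs and outcomes, the map from the initial to the final point is one-to-one and preserves $\pi$. Simultaneous encounters occur only on a null set, which we discard. Given its initial point, a history has the probability
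\begin{equation}
W_r=\prod_e r_e^{\sigma_e}(1-r_e)^{1-\sigma_e}.\label{W}
\end{equation}
An encounter changes neither $s$ nor $\chi$. Thus $W_r$ is also the probability of the history given its final point, when the same law is run backward.

Start from $\pi$, and remove the system if its encounters accumulate. Its density with respect to $\pi$ at a later time is a sum of backward probabilities, hence at most one. During the time $\delta$ before an encounter the pair is within a distance $2\delta$. By Fatou's lemma, the mean number of encounters is at most $\liminf_{\delta\to0}\delta^{-1}TN^2(4\delta/L)<\infty$. So there is no accumulation, and the density equals one. We conclude that the motion exists for almost every initial point, that $\pi$ is stationary, and that the stationary process is generated by the same law in both directions of time.

On the infinite line, call $\{0\le t-t_0<\ell-|x-x_0|\}$ an \emph{upward triangle} of height $\ell$, and its time reverse a \emph{downward triangle}. Since $|v|<1$, the history in a triangle involves only the particles on its base, which may be placed on a large ring. This defines the infinite dynamics. It also shows that the Poisson distribution of particles with intensity $J_a(\mathbf p)\,dx\,dz$, where
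\begin{equation}
J_a(\mathbf p)=\exp(\alpha_a-\bar\beta\cdot\bar p),\qquad \beta^0>|\boldsymbol\beta|,\label{J}
\end{equation}
is stationary for every law. We call it a \emph{J\"uttner state}, and write $\Pi$ for the one with $J_a=e^{-E}$.

A \emph{state} $\mu$ is any probability distribution of configurations $\omega$ on the line. Let $H(\mu|\Pi)=\int\ln(d\mu/d\Pi)\,d\mu$. We call $\mu$ \emph{regular} if it is translation invariant and, for some $K$, the restrictions to every interval $[0,L]$ satisfy
\begin{equation}
H(\mu|\Pi)\le KL.\label{reg}
\end{equation}
This condition does not favour any candidate for equilibrium. It holds for every Poisson state with $\int f(1+E+|\ln f|)\,dz<\infty$, including the modified distribution. We shall use the entropy inequalities
\begin{equation}
\langle X\rangle_Q\le H(Q|P)+\ln\langle e^X\rangle_P,\qquad
Q(C)\le\frac{H(Q|P)+\ln2}{\ln(1/P(C))}.\label{ent}
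\end{equation}
The first shows that a regular state has a finite mean particle density.

\section{Collision Invariant Densities}

The later sections lead to the balance equation
\begin{equation}
f_1(\mathbf p)f_2(\mathbf q)=f_1(\mathbf p')f_2(\mathbf q')\quad\text{almost everywhere},\label{bal}
\end{equation}
for nonnegative integrable $f_1,f_2$ with nonzero integrals. The usual theory of collision invariants \cite{ck} uses all scattering angles, whereas only $R$ is available here.

The four velocities $\bar u=\bar p/m_a$ form a hyperbolic space. By (\ref{R}), the outgoing velocities lie on the geodesic through the incoming ones. With the arc length (rapidity) $\theta$ on this geodesic and $\xi=\theta_1-\theta_2$, the reflection reads
\begin{equation}
\theta_1'=\theta_2-c(\xi),\quad\theta_2'=\theta_1-c(\xi),\quad
c(\xi)=\ln\frac{m_2e^\xi+m_1}{m_1e^\xi+m_2}.\label{rap}
\end{equation}
The function $c$ is odd, and $dc/d\xi=(m_2^2-m_1^2)/s$ with $s=m_1^2+m_2^2+2m_1m_2\cosh\xi$. In particular $0<|dc/d\xi|<1$.

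We first show that $f_a$ is continuous. In polar coordinates about $\bar p/m_1$, the maps $\mathbf q\mapsto\mathbf p'$ and $\mathbf q\mapsto\mathbf q'$ are radial, with profiles $\theta+c(\theta)$ and $c(\theta)$. They are therefore diffeomorphisms onto their images, and they depend smoothly on $\mathbf p$. Choose a continuous $\zeta$ of compact support with $\int\zeta\sqrt{f_2}\,d\mathbf q=1$. For almost every $\mathbf p$,
\[
\sqrt{f_1(\mathbf p)}=\int\sqrt{f_1(\mathbf p')}\sqrt{f_2(\mathbf q')}\,\zeta(\mathbf q)\,d\mathbf q .
\]
Approximating $\sqrt{f_a}$ in $L^2$ by continuous functions, we see that the right side is a locally uniform limit of continuous functions. The same holds for $f_2$. We may thus take both functions continuous and (\ref{bal}) valid everywhere.

Take a geodesic on which neither function vanishes identically. Let $I_a$ be a maximal interval on it where $f_a>0$, and put $h_a=\ln f_a$. On $I_1\times I_2$ we have $h_1(\theta_1)+h_2(\theta_2)=h_1(\theta_1')+h_2(\theta_2')$. Suppose for the moment that the $h_a$ are smooth. The operator $\partial^2/\partial\theta_1'\partial\theta_2'$ annihilates the right side. Applying it to the left side by means of (\ref{rap}), which is its own inverse, we find
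\begin{equation}
\Big(\frac{m_2}{m_1}+\cosh\xi\Big)h_1''-\Big(\frac{m_1}{m_2}+\cosh\xi\Big)h_2''=(h_1'+h_2')\sinh\xi .\label{ode}
\end{equation}
If $h_1'$, $h_2'$ and $h_2''$ vanish at one point of $I_1\times I_2$, then (\ref{ode}) at that $\theta_2$ is a homogeneous first order equation for $h_1'$. It gives $h_1'\equiv0$, and then $h_2'\equiv0$ in the same way. The solutions $(h_1',h_2')$ thus form a space of dimension at most three, and substitution shows that they are given by
\begin{equation}
h_1=\alpha_1+m_1b(\theta)+\lambda\theta,\qquad h_2=\alpha_2+m_2b(\theta)-\lambda\theta,\qquad b''=b .\label{sol}
\end{equation}
A common shift of the rapidities commutes with $R$. Hence continuous solutions can be smoothed locally by convolution, and they too have the form (\ref{sol}). These functions stay finite at a finite end point, so $I_a$ is the whole geodesic. Since $R$ reverses $\xi$, (\ref{bal}) gives $\lambda=0$.

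Such a geodesic exists, and every geodesic that meets it has the same property. Thus $f_1,f_2>0$ everywhere, and (\ref{sol}) with $\lambda=0$ holds on all geodesics. It follows that $h_1/m_1-h_2/m_2$ is constant, and that $h_1$ is a combination of $1,\cosh\theta,\sinh\theta$ on each geodesic.

For $d\ge2$ we must still show that $h_1$ is an affine function of $\bar u$. Convolution over the Lorentz group reduces this to the smooth case. The geodesics through $\mathbf u=0$ then give
\[
h_1=h_1(0)+\mathbf B\cdot\mathbf u+\frac{\mathbf u\cdot\mathsf A\mathbf u}{1+u^0},
\]
with $\mathsf A$ the Hessian at that point. Take two eigenvectors of $\mathsf A$ as axes, with eigenvalues $\lambda_1,\lambda_2$. On the geodesic $\bar u=(\sqrt2\cosh\theta,\sinh\theta,\cosh\theta,0,\dots)$ the last term equals
\[
\lambda_1(u^0-1)+(\lambda_2-\lambda_1)\frac{\cosh^2\theta}{1+\sqrt2\cosh\theta}.
\]
This has the required form only if $\lambda_1=\lambda_2$. So $\mathsf A$ is a multiple of the identity and $h_1$ is affine. Taking integrability into account, we find that \emph{the only solutions of (\ref{bal}) are the J\"uttner distributions (\ref{J})}.

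\section{Stationary States}

Let $r$ be a random law, and let $P$ be the distribution of histories in the whole $(t,x)$ plane for the state $\Pi$. Let $Q$ be another distribution of histories, invariant under space and time translations, such that
\begin{equation}
H(Q|P)\le2K\ell\quad\text{on every upward triangle of height }\ell.\label{area}
\end{equation}
Its state $\mu$ at a fixed time is regular. Every regular stationary state gives such a $Q$, because $Q$ and $P$ then have the same conditional distribution given the base of the triangle. We shall use only the invariance of $Q$ and (\ref{area}), which will matter in Section 6.

The bound (\ref{area}) grows like a length, while the number of random outcomes grows like an area. To exploit this, fix an upward triangle and a function $0\le Y\le1$ of the history in it, and put $X=Y-\langle Y|\text{base}\rangle_P$. Arrange $n^2$ disjoint translates of the triangle in $n$ successive rows, all inside an upward triangle of height $O(n)$. Under $P$ the translates of $X$, ordered row by row, are martingale differences bounded by one. Therefore $\langle\exp(\lambda\sum X)\rangle_P\le e^{n^2\lambda^2/2}$, and (\ref{ent}) gives
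\[
\lambda n^2\langle X\rangle_Q\le O(n)+n^2\lambda^2/2 .
\]
Letting $n\to\infty$ and then $\lambda\to0$ from both sides, we obtain $\langle X\rangle_Q=0$. The same argument applies to downward triangles, because $P$ is also generated backward. Thus, under $Q$, the history in a triangle of either kind has the conditional probability (\ref{W}) given its base.

Now take any law $r'(t,x,s,\chi)$ and any bounded function $F$ of the particles in a bounded interval. Let $B=[0,T]\times[-\ell,\ell]$ contain the domain of dependence of this interval at time $T$. Let $D$ be the ratio $W_{r'}/W_r$, with both products restricted to the encounters in $B$. Multiplication by $D$ replaces $r$ by $r'$ inside $B$.

We evaluate $\langle DF(\omega_T)\rangle_Q$ in two ways. In an upward triangle containing $B$ and based at $t=0$, it is the mean of $F$ after evolving $\mu$ with the law $r'$. In a downward triangle containing $B$ and based at $t=T$, it is $\langle F\rangle_\mu$, since the backward probabilities $DW_r$ sum to one. Hence $\mu$ is preserved by every law $r'$. We call a regular state with this property \emph{universal}.

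\bigskip

We next show that a universal state is a mixture of Poisson states, using its invariance under free motion ($r'=0$). Assign each particle independently to $\omega'$ with probability $\epsilon\in(0,1)$, and otherwise to $\omega''$. This marking leaves the entropy (\ref{reg}) unchanged, and under $\Pi$ the two parts are independent Poisson states.

Let $H(I;I')$ be the mean relative entropy of the conditional distribution of $\omega'$ in $I$, given $\omega''$ in $I'$, with respect to the Poisson state of intensity $\epsilon e^{-E}$. The chain rule, superadditivity and convexity give
\[
Kn\ge\sum_{k=0}^{n-1}H([k,k+1];[0,n])\ge(n-2M)\,H([0,1];[-M,M+1]).
\]
Letting $n\to\infty$ and then $M\to\infty$, we get $H([0,1];\mathbb R)\le K$. The conditional distribution of $\omega'$ in a unit interval, given all of $\omega''$, is thus absolutely continuous. So its mean intensity has a density $\lambda(x,z;\omega'')$.

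Regard $g=\arctan\lambda$ as a function of $(x,z)$ with values in $L^2(\omega'')$. Free motion for a time $t$ followed by a translation by $y$ defines a unitary group $V_{t,y}$ on this space. The invariance of $\mu$ means that, for almost all $(a,\mathbf p)$ and almost all values of the other variables,
\[
V_{t,y}\,g(x+y+vt,\varphi+wt)=g(x,\varphi).
\]
Let $g_k(x)$ be the Fourier coefficients in $\varphi$, and put $x'=x+y+vt$. Then $e^{2\pi ikwt}V_{t,-vt}V_{0,x'}g_k(x')=V_{0,x}g_k(x)$. Hence $\psi_k=V_{0,x}g_k(x)$ does not depend on $x$, and
\[
V_{t,-vt}\psi_k=e^{-2\pi ikwt}\psi_k .
\]
In the frequencies $(\nu_0,\nu_1)$ conjugate to $(t,y)$, the spectral measure of $\psi_k$ is carried by the line $\nu_0E-\nu_1p^1+2\pi km_a=0$. For fixed $(\nu_0,\nu_1,k)\ne0$ this equation holds only on a null set of $\mathbf p$. Apply Fubini's theorem with a finite measure of the maximal spectral type of $V$. For almost every $\mathbf p$ we find that $\psi_k=0$ for $k\neq0$, and that $\psi_0$ is invariant under $V$. Therefore $\lambda$ depends on neither $x$ nor $\varphi$.

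By the ergodic theorem, the empirical distribution $f(C)=\lim_{L\to\infty}L^{-1}\omega([0,L]\times C)$ exists almost surely and in the mean, and defines a random finite measure in $z$. The corresponding limits for $\omega'$ and $\omega''$ are $\epsilon f$ and $(1-\epsilon)f$. In particular $f$ is a function of $\omega''$, and conditioning the limit for $\omega'$ on $\omega''$ gives $\lambda\,dz=\epsilon f(dz)$. So $f=f_a(\mathbf p)\,dz$.

For a bounded $G(f)$, a bounded local $F$ and a test function $\zeta(x,z)$, we now have
\[
\Big\langle GF(\omega'')\sum_{i\in\omega'}\zeta(x_i,z_i)\Big\rangle=\epsilon\Big\langle GF(\omega'')\int\zeta f\,dx\,dz\Big\rangle .
\]
The left side equals $\epsilon\langle G\sum_{i\in\omega}\zeta(x_i,z_i)F((\omega\setminus i)'')\rangle$. Dividing by $\epsilon$ and letting $\epsilon\to0$, we obtain
\begin{equation}
\Big\langle\sum_{i\in\omega}\zeta(x_i,z_i)F(\omega\setminus i)\,\Big|\,f\Big\rangle=\langle F|f\rangle\int\zeta f\,dx\,dz .
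\end{equation}
This is the Mecke equation, which holds for all $F$ and $\zeta$ only for the Poisson state of intensity $f$ (Theorem 4.1 of Ref.~\cite{last}). Thus, given $f$, the particles are independent.

\bigskip

It remains to determine $f$. Take $r'=1$ in $[0,T]\times[-2T,2T]$ and $r'=0$ elsewhere, with $T$ rational. This evolution moves each particle by less than $T$ and changes finitely many momenta, so it leaves $f$ unchanged. Since it preserves $\mu$, it preserves almost every Poisson component of $\mu$.

Suppose that $[-2T,2T]$ initially contains just two particles, which reflect and end in $[-T,T]$. No other particle can reach them, or reach that interval, by time $T$. Comparing the probability densities of these initial and final configurations, with $n=\int f\,dz$, we find
\[
e^{-2Tn}f_1(\mathbf p')f_2(\mathbf q')\ge e^{-4Tn}f_1(\mathbf p)f_2(\mathbf q)
\]
almost everywhere. Letting $T\to0$ and using $R^2=1$ gives (\ref{bal}), which was solved in Section 3. A universal state containing both species is therefore a mixture of J\"uttner states, and we have the first result.

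\medskip
\noindent(I) \emph{For any $d\ge1$ and any random law, every regular stationary state in which both species are almost surely present is a mixture of J\"uttner states. In almost every realization the particles have the empirical distribution (\ref{J}), with the same $\bar\beta$ for both species.}
\medskip

This fixes the reference measure. For given particle numbers and four momentum, the maximizer of (\ref{S}) has the form $\rho_a(\mathbf p)\exp(\alpha_a-\bar\beta\cdot\bar p)$. By (I), it describes a regular stationary state only if $\rho_a$ is constant, up to a factor that merely shifts the Lagrange multipliers.

\section{Approach to the Maximum Entropy State}

Statement (I) leaves the temperature open. To determine it we return to the ring, with $N=N_1+N_2$ particles and a random law.

Let $g\in L^2(\pi)$ be invariant under the transition semigroup. Stationarity gives $\langle|g(\omega_T)-g(\omega_0)|^2\rangle=0$. Every string of outcomes has positive probability, so $g$ is conserved along every history from almost every initial point. In particular it is conserved by free motion. The frequencies $v_i/L$ and $w_i$ are rationally independent for almost all momenta, so $g$ depends on the momenta alone. Histories with a single reflection then give the following property, where $R_{ij}$ is the reflection of a pair of different species.

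\medskip
\noindent($*$) The invariant functions are exactly the functions of the momenta that are invariant under all $R_{ij}$.
\medskip

The rest of this section uses only ($*$). Consider a sequence of systems, with arbitrary ring lengths, whose initial distributions $\mu_N$ satisfy
\begin{equation}
H(\mu_N|\pi)\le KN,\qquad\frac{N_a}N\to n_a>0,\qquad\frac1N\sum_i\bar p_i\to\bar p_*\ \text{in probability},\label{init}
\end{equation}
with a constant $\bar p_*$. An example is given by independent particles with uniform positions and clocks and any bounded momentum densities of finite mean energy.

By the mean ergodic theorem, the time average of the distribution converges in $L^1$ to a limit whose density is an invariant function. This limit still satisfies (\ref{init}), by convexity and the conservation laws. Conditioning on an invariant event of probability tending to one, and enlarging $K$, we may assume $\sum E_i\le CN$. By ($*$) and the invariance of $d\mathbf p\,d\mathbf q/(E_pE_q)$, every function $\Phi$ of the momenta obeys
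\begin{equation}
\langle\Phi/(E_iE_j)\rangle=\langle(\Phi\circ R_{ij})/(E_iE_j)\rangle\label{sym}
\end{equation}
in this limit distribution.

Define the empirical distributions of momentum and of energy,
\[
f_a^N=\frac1N\sum_{i\in a}\delta_{\mathbf p_i},\qquad e_a^N=\frac1N\sum_{i\in a}E_i\,\delta_{\mathbf p_i/E_i},
\]
the latter on the closed unit ball of velocities. Along a subsequence they converge jointly in distribution to random measures $f_a,e_a$. Inside the ball, $e_a$ is the image of $Ef_a$. A part $\kappa_a$ on the boundary would represent energy carried by a vanishing fraction of the particles. By Sanov's theorem and (\ref{ent}), the probability that $f$ has relative entropy greater than $M$ with respect to its value under $\pi$ is at most $K/M$. Hence $f_1$ and $f_2$ almost surely have densities.

In (\ref{sym}) take $\Phi=G(f^N)\psi(\mathbf p_i,\mathbf p_j)$, where $G$ is a bounded Lipschitz function of finitely many integrals of bounded continuous functions. A reflection changes $G$ by $O(1/N)$. Summing over pairs, we get
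\begin{equation}
\Big\langle G(f^N)\iint\frac{\psi-\psi\circ R}{E_pE_q}\,f_1^N(d\mathbf p)f_2^N(d\mathbf q)\Big\rangle=O(1/N),\label{weak}
\end{equation}
provided that $|\psi\circ R|/(E_pE_q)=O(E_q)$. Bounded continuous $\psi$ give (\ref{bal}) in the limit. So $f$ almost surely has the form (\ref{J}).

\bigskip

We now show that $\kappa_a=0$. Take
\[
\psi=E_p^2\,g(\mathbf p/E_p)\,\eta(E_p/M)\,\zeta(\mathbf q),
\]
where $g$ is continuous on the closed ball, $\zeta$ is continuous with compact support, and $\eta$ is continuous, zero on $[0,1]$ and one on $[2,\infty)$. If $\zeta(\mathbf q')\ne0$, then $s\ge\mathrm{const}\cdot E_{p'}$, so $\bar P/s$ is bounded, and $\mathbf p$ is bounded by (\ref{R}). Hence (\ref{weak}) applies.

When $\mathbf p$ is bounded and $\bar q/E_q$ tends to a null vector $\bar n=(1,\mathbf n)$, (\ref{R}) gives $\bar p'/E_q\to\bar n$ and
\[
\bar q'\to T_{\mathbf n}\bar p=\bar p-\frac{m_1^2-m_2^2}{2\,\bar n\cdot\bar p}\,\bar n .
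\]
Both terms of (\ref{weak}) are therefore integrals of bounded continuous functions, against $e_1^N\otimes f_2^N$ and $f_1^N\otimes e_2^N$ respectively. Let $N\to\infty$ and then $M\to\infty$. With $\hat\kappa_a=\langle\kappa_a|f\rangle$ we obtain
\[
\int g\,d\hat\kappa_1\int\zeta f_2\frac{d\mathbf q}{E_q}=\int\hat\kappa_2(d\mathbf n)\,g(\mathbf n)\int\zeta(T_{\mathbf n}\bar p)f_1(\mathbf p)\frac{d\mathbf p}{E_p}.
\]
If $\hat\kappa_1+\hat\kappa_2\ne0$, then for some $\mathbf n$ the map $T_{\mathbf n}$ sends $f_1d\mathbf p/E$ to a positive multiple of $f_2d\mathbf q/E$. This map leaves $\bar n\cdot\bar p$ and the components $\mathbf p_\perp$ normal to $\mathbf n$ unchanged, so it preserves $d\mathbf p/E=d(\bar n\cdot\bar p)\,d\mathbf p_\perp/(\bar n\cdot\bar p)$. The ratio
\[
\frac{f_2(T_{\mathbf n}\bar p)}{f_1(\bar p)}=\exp\Big(\alpha_2-\alpha_1+(m_1^2-m_2^2)\frac{\bar\beta\cdot\bar n}{2\,\bar n\cdot\bar p}\Big)
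\]
would then be constant. This is impossible, because $m_1\ne m_2$ and $\bar\beta\cdot\bar n>0$.

No energy is lost in the limit, and so
\begin{equation}
\int f_a\,d\mathbf p=n_a,\qquad\sum_a\int\bar p\,f_a\,d\mathbf p=\bar p_* .\label{con}
\end{equation}
Two distributions $J,\tilde J$ of the form (\ref{J}) that obey (\ref{con}) satisfy $\sum_a\int(J_a-\tilde J_a)\ln(J_a/\tilde J_a)\,d\mathbf p=0$, so they coincide. The limit is thus the same for all subsequences, and by the Gibbs inequality it is the entropy maximizer.

\medskip
\noindent(II) \emph{For any $d\ge1$, any random law and any initial distributions satisfying (\ref{init}), take the infinite time average and then let $N\to\infty$. The empirical momentum distributions converge weakly, in probability, to the J\"uttner distribution that maximizes (\ref{S}) with constant $\rho$ under the constraints (\ref{con}).}

\section{Deterministic Collision Laws}

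A deterministic law $A(s,\chi)\in\{0,1\}$ generates an invertible, volume preserving flow. Identified up to null sets, these laws form a complete metric space with the distance $\int|A-A'|e^{-s}ds\,d\chi$. Write $P^A$ for the distribution of histories in the state $\Pi$. We need two facts about it.

The first is continuity. If $A_j\to A$, the two histories with the same initial point coincide in a given triangle with $\Pi$-probability tending to one. Indeed, the history under $A$ has finitely many encounters, and at each of them $(s,\chi)$ has an absolutely continuous distribution.

The second is that laws close to $A$ can imitate a random law. Divide the circle of $\chi$ into $j$ equal arcs, and select each arc independently with probability $\epsilon$. Let $A_j=1-A$ on the selected arcs and $A_j=A$ elsewhere. For large $j$ its distance from $A$ is less than $\epsilon$ with probability tending to one. We compare it with the random law
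\[
r=(1-\epsilon)A+\epsilon(1-A).
\]

Fix a string of outcomes. The trajectories then do not depend on the clocks, and the values of $\chi$ at different encounters are almost surely distinct. For different pairs this holds because the initial clock readings are independent and uniform. For two encounters of the same pair, $\chi$ advances by the sum of the elapsed proper times. At fixed initial momenta and a fixed sequence of pairs, this sum is a homogeneous linear function of the initial positions. It is positive, so it is an integer only on a null set.

For large $j$ the encounters of a given history therefore fall in different arcs. The probability, over the selection of arcs, that $A_j$ produces this history is then exactly $W_r$. For two independent initial points, the joint probability is likewise the product of the two weights. By Scheff\'e's lemma, for any bounded function $Y$ of the history in a triangle, $\langle Y\rangle_{P^{A_j}}$ has mean tending to $\langle Y\rangle_{P^r}$ and variance tending to zero.

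Using a countable family of $Y$ and a subsequence, we can now fix deterministic laws $A_j$, within $\epsilon$ of $A$, such that
\begin{equation}
\langle Y\rangle_{P^{A_j}}\to\langle Y\rangle_{P^r}\label{imit}
\end{equation}
for all bounded measurable $Y$ in all triangles. A countable family suffices because these probability measures have densities at most one with respect to the product of $\Pi$ and the counting measure on strings.

\bigskip

Let $\mathcal M_K$ be the set of regular states with the constant $K$ in (\ref{reg}). Their local densities are uniformly integrable by (\ref{ent}). So $\mathcal M_K$ is compact and metrizable for the convergence of the means of bounded measurable local functions, and its universal states form a closed subset. Let $\mathcal O_{K,n}$ be the set of deterministic laws whose stationary states in $\mathcal M_K$ all lie at distance less than $1/n$ from that subset.

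The set $\mathcal O_{K,n}$ is open. Suppose that $A_j\to A$ and that $A_j$ has a stationary state $\mu_j\in\mathcal M_K$ at distance at least $1/n$. By continuity and uniform integrability, a limit point of the $\mu_j$ is stationary for $A$. It is also at distance at least $1/n$.

The set $\mathcal O_{K,n}$ is dense. Otherwise, for some $A$ and $\epsilon$, each of the laws $A_j$ in (\ref{imit}) has such a state $\mu_j$. Its distribution of histories $Q_j$ is invariant under space and time translations. On an upward triangle of height $\ell$ we have $H(Q_j|P^{A_j})\le2K\ell$, because the base determines the history.

By (\ref{ent}), (\ref{imit}) and the Dunford--Pettis theorem, a subsequence of the $Q_j$ converges on all bounded measurable functions in all triangles. The limit $Q$ is translation invariant. By the lower semicontinuity of relative entropy, it satisfies (\ref{area}) with respect to $P^r$. Section 4 then shows that its state $\lim\mu_j$ is universal, which is a contradiction.

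By Baire's theorem, the intersection of the $\mathcal O_{K,n}$ over all positive integers $K,n$ is a dense $G_\delta$ set. For a law in it every regular stationary state is universal, so (I) holds.

\bigskip

For (II) we need only ($*$). Fix $N_1,N_2$, measure positions in units of $L$, and treat $L$ as a conserved variable with density $e^{-L}$. Continuity and (\ref{imit}) hold for histories on $[0,T]$ by the same proofs, since the elapsed proper times are homogeneous linear functions of $L$ and the unscaled positions. Let $\mathcal P$ be the orthogonal projection on the functions of $L$ and the momenta that are invariant under all $R_{ij}$. These functions are conserved by every law. For bounded $g$ put
\[
\Delta(A,g,T)=\Big\langle\Big|\frac1T\int_0^Tg(\omega_t)\,dt-\mathcal Pg(\omega_0)\Big|^2\Big\rangle .
\]
This is continuous in $A$. For a random law it tends to zero as $T\to\infty$, by ($*$) and the mean ergodic theorem. So (\ref{imit}) shows that the open set $\{A:\inf_T\Delta(A,g,T)<1/n\}$ is dense.

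Intersect these sets over $n$, $N_1$, $N_2$ and a countable $L^2$-dense family of $g$. For $A$ in the intersection, let $\mathcal P_A$ be the projection on its invariant functions. Applying it inside the norm gives $\|\mathcal P_Ag-\mathcal Pg\|^2\le\inf_T\Delta=0$. Thus ($*$) holds for almost every $L$, and we arrive at the last result.

\medskip
\noindent(III) \emph{For any $d\ge1$ there is a dense $G_\delta$ set of deterministic laws such that, for each of them, the conclusion of (I) holds, and that of (II) holds for all ring lengths outside a null set.}

\section{Concluding Remarks}

We have shown that the J\"uttner distribution is the only regular equilibrium of a gas with Lorentz invariant contact collisions, for all random laws and for generic deterministic ones, and that the gas relaxes to it. Nakamura \cite{nakamura} selected the constant reference measure by symmetry, and Debbasch \cite{debbasch} by consistency arguments. Here that measure, the independence of the particles and the maximization of (\ref{S}) follow from the many-particle motion. All distributions refer to a fixed coordinate time, so there is no conflict with the modified distribution found at fixed proper time in Ref.~\cite{cubero09}.

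The isotropy of (\ref{J}) in its rest frame is a relativistic effect in this model. The Newtonian limit of (\ref{R}) conserves the whole tensor $\sum m\,\mathbf v\otimes\mathbf v$, so for $d\ge2$ anisotropic Maxwell distributions would be stationary as well.

The closest rigorous results are those of Olla, Varadhan and Yau \cite{ovy}, Fritz, Funaki and Lebowitz \cite{ffl}, and Fritz, Liverani and Olla \cite{lo,flo}. They characterize the stationary states of finite entropy density for Hamiltonian systems with an added noise. Their interactions act at a distance and are not Lorentz invariant, and their proofs need the noise. The comparison of a bounded entropy with its production in the bulk, which opens Section 4, is adapted from these works. We have put it in a form that survives the approximation of random laws by deterministic ones.

The Poisson character of stationary states of a free gas goes back to Kallenberg \cite{kallenberg} and to Eyink and Spohn \cite{eyink}. A proof was included to cover the clocks and transverse momenta. For $d=1$ the map (\ref{R}) is a Yang--Baxter map \cite{kouloukas}, and the solution of (\ref{bal}) is contained in a theorem of Letac and Weso{\l}owski \cite{letac}. The use of Baire category follows Oxtoby and Ulam \cite{oxtoby} and the theory of polygonal billiards \cite{kms}.

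\bigskip

Some restrictions are necessary. With equal masses, with one species absent, or with the law $r\equiv0$, there are stationary states with arbitrary momentum distributions.

Other restrictions belong to the model or the method. For $d>1$ the collision law is Lorentz covariant, but the encounter rule singles out the $x$ direction. Result (II) concerns time averages and gives no relaxation rate. The category argument does not exhibit a particular deterministic law, and it uses the clocks. It yields laws arbitrarily close to the impenetrable gas $r\equiv1$ of Ref.~\cite{cubero07}, but the problem for that gas itself remains open.

\end{document}
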